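\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=1in,left=1.2in,right=1.2in,bottom=1in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{A short construction of Nilsson's simple $\gl_{2n}(\bb{C})$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Nilsson attached to each invertible $n\times n$ matrix a simple
$\gl_{2n}$-module which is free of rank one over $\ca{U}(\gl_n)$. We realize
these modules on polynomials in a matrix variable $Z$ multiplied by $e^{\tr Z}$.
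His theorem, including the explicit formulas for the action, then follows from
the Leibniz rule and the PBW theorem.
\end{abstract}

\section{Introduction}
Beyond $\mathfrak{sl}_2$, which was treated by Block \cite{Bl}, the simple modules
over a finite dimensional simple complex Lie algebra have not been classified, and
much work goes into producing explicit families of them. When a family is given
by formulas, the most laborious step is often to check that the formulas define
a module at all. This note removes that step for a family of $\gl_{2n}$-modules
found by Nilsson \cite{Ni}. The following constructions form the background:
\begin{itemize}
\item the \emph{Whittaker modules} of Kostant \cite{Ko}, and their generalization
to Whittaker pairs by Batra and Mazorchuk \cite{BM};
\item the $\mathfrak{sl}_{n+1}$-modules which are \emph{free of rank one} over the
enveloping algebra of a Cartan subalgebra, see \cite{Ni1};
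\item the \emph{exponential tensor modules} of Grantcharov and Nguyen \cite{GN},
which recover the previous family by letting $\mathfrak{sl}_{n+1}$ act by
differential operators on polynomials multiplied by a fixed exponential.
\end{itemize}

Cutting matrices into $n\times n$ blocks decomposes $\gl_{2n}$ as a vector space
into four subalgebras:
\[\gl_{2n}=\begin{pmatrix}\ca{A}&\ca{B}\\ \ca{C}&\ca{D}\end{pmatrix}.\]
We prove the main theorem of \cite{Ni}, which reads as follows.

\begin{thm}[Nilsson]\label{introthm}
To every invertible complex $n\times n$ matrix $Q$ one can attach a simple
$\gl_{2n}$-module $V_Q$ such that:
\begin{itemize}
\item the Gelfand--Kirillov dimension of $V_Q$ equals $n^2$;
\item as an $\ca{A}$-module, $V_Q$ is the left regular module $\ca{U(A)}$;
\item $\ca{B}$ acts locally finitely, so $V_Q$ is a generalized Whittaker module
for the pair $(\ca{B},\gl_{2n})$;
\item elements of $\ca{A},\ca{B},\ca{C},\ca{D}$ act on $\ca{U(A)}$ by explicit
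operators, given in \eqref{main} below, whose degrees for the PBW filtration are
$1,0,2,1$, respectively.
\end{itemize}
If $V_Q\simeq V_{Q'}$, then $Q=Q'$.
\end{thm}

The proof in \cite{Ni} writes down the operators on $\ca{U(A)}$ and verifies the
bracket relations block by block. For two elements of $\ca{C}$ this takes a long
calculation with noncommuting matrix entries. We are not aware of another proof
in the literature. Here we start from an action by vector fields, for which the
relations hold automatically, and identify the module with $\ca{U(A)}$ afterwards
by looking at leading terms. No commutation identities in $\ca{U(A)}$ have to be
established, and all $Q$ are treated at once.

The ingredients are not new. The vector fields come from the classical action
$Z\mapsto(A+ZC)^{-1}(B+ZD)$ on a chart of the Grassmannian, see for example
\cite[\S1.3]{Ne}. The closest earlier use of the exponential twist known to us is
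\cite{GN}, where projective space takes the place of the Grassmannian. Following
Kostant, Nilsson already considers a Whittaker vector in the dual of a generalized
Verma module \cite[\S2.2]{Ni}, but sets it aside as hard to work with; our
$e^{\tr Z}$ is such a vector written in coordinates. We also borrow two ideas from
\cite{Ni}: using $\ca{B}$ to reduce any nonzero vector to the generator, and
moving elements of $\ca{A}$ to the left to compute the action. No result of these
papers is used in our proofs.

Section~2 constructs $V_Q$ and proves that it is free over $\ca{U(A)}$ and simple.
Section~3 derives the formulas of \cite{Ni} and completes the proof of
Theorem~\ref{introthm}.

\section{Construction and simplicity}
\subsection{Setup}
We work over $\bb{C}$ and put $\g:=\gl_{2n}$. The $e_{ij}$ are matrix units, and
the indices $i,j,k,l,r$ of matrix entries run from $1$ to $n$. We identify
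$\ca{A}$ with $\gl_n$ and write $U:=\ca{U(A)}$, with PBW filtration
$U_0\subset U_1\subset\cdots$. An operator on $U$ has \emph{degree} $d$ if it maps
$U_m$ into $U_{m+d}$ for all $m$.

Fix an invertible matrix $Q=(q_{ij})$ and write $Q^{-T}:=(Q^{T})^{-1}$. For
\[x=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\g\qquad\text{put}\qquad
B':=BQ^{T},\quad C':=Q^{-T}C,\quad D':=Q^{-T}DQ^{T}.\]
Let $Z=(z_{ij})$ be an $n\times n$ matrix of commuting variables, let
$P:=\bb{C}[z_{ij}]$, and let $P_m\subset P$ consist of the polynomials of degree
at most $m$. Derivations are $\bb{C}$-linear and are applied to matrices entry by
entry.

\subsection{A polynomial $\gl_{2n}$-module}
For $x\in\g$, let $\partial_x$ be the derivation of $P$ determined by
\begin{equation}\label{field}
\partial_xZ=B'-AZ+ZD'-ZC'Z .
\end{equation}
Applying $\partial_x$ to $fe^{\tr Z}$ and cancelling the exponential suggests the
following action.

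\begin{prop}\label{module}
The rule
\begin{equation}\label{action}
x\cdot f:=\tr(\partial_xZ)\,f+\partial_xf\qquad(x\in\g,\ f\in P)
\end{equation}
makes $P$ a $\g$-module, which we denote by $V_Q$.
\end{prop}
\begin{proof}
Let $W=(X\mid Y)$ be an $n\times2n$ matrix of independent variables, split into
two square blocks, and let $K$ be the field of rational functions in these
variables. Define a derivation $\delta_x$ of $K$ by $\delta_xW=Wx$. Then
$\delta_x\delta_yW=Wxy$, so the derivations $[\delta_x,\delta_y]$ and
$\delta_{[x,y]}$ agree on the generators of $K$ and are therefore equal.

The matrix $X^{-1}YQ^{T}$ takes every value in $\Mat_n(\bb{C})$, already for
$X=I$. Its entries are thus algebraically independent, and we may embed $P$ in $K$
by $Z=X^{-1}YQ^{T}$. Since $\delta_xX=XA+YC$ and $\delta_xY=XB+YD$, the Leibniz
rule gives
\[\delta_xZ=X^{-1}(XB+YD)Q^{T}-X^{-1}(XA+YC)Z=B'+ZD'-AZ-ZC'Z .\]
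So $\delta_x$ restricts to $\partial_x$ on $P$, and
$[\partial_x,\partial_y]=\partial_{[x,y]}$. Finally, with $t:=\tr Z$, the element
$x$ acts in \eqref{action} as $\partial_x+\partial_x(t)$, and
\[[\partial_x+\partial_x(t),\ \partial_y+\partial_y(t)]
=[\partial_x,\partial_y]+\partial_x\partial_y(t)-\partial_y\partial_x(t)
=\partial_{[x,y]}+\partial_{[x,y]}(t).\qedhere\]
\end{proof}

If $x$ lies in $\ca{A},\ca{B},\ca{C}$ or $\ca{D}$, the entries of \eqref{field}
are homogeneous of degree $d=1,0,2$ or $1$, respectively. Hence, with $P_{-1}:=0$,
\begin{equation}\label{lead}
x\cdot P_m\subset P_{m+d},\qquad
x\cdot f\equiv\tr(\partial_xZ)\,f \pmod{P_{m+d-1}}\quad\text{for }f\in P_m .
\end{equation}

\subsection{Freeness and simplicity}
\begin{prop}\label{free}
The map $a\mapsto a\cdot1$ is an isomorphism of $\ca{A}$-modules $U\to V_Q$, and it
takes $U_m$ onto $P_m$ for every $m$.
\end{prop}
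\begin{proof}
The map is clearly $U$-linear. For $x=e_{ij}\in\ca{A}$ we have
$\tr(\partial_xZ)=-z_{ji}$, so \eqref{lead} gives
\[e_{i_1j_1}\cdots e_{i_mj_m}\cdot1\equiv(-1)^mz_{j_1i_1}\cdots z_{j_mi_m}
\pmod{P_{m-1}}.\]
Thus a PBW basis of $U_m/U_{m-1}$ is sent, up to signs, to the monomial basis of
$P_m/P_{m-1}$. By induction on $m$, the map $U_m\to P_m$ is bijective.
\end{proof}

\begin{prop}\label{simple}
The module $V_Q$ is simple, even over $\ca{A}+\ca{B}$.
\end{prop}
\begin{proof}
As $Q$ is invertible, there is an $x\in\ca{B}$ with $B'=e_{ij}$. By \eqref{action}
it acts as $\partial/\partial z_{ij}$ plus a scalar. A nonzero
$(\ca{A}+\ca{B})$-submodule is therefore closed under all partial derivatives, so
it contains $1$. By Proposition~\ref{free} it is all of $V_Q$.
\end{proof}

\section{Explicit formulas for the action}
\subsection{Preliminaries}
We now carry the action over to $U$ by Proposition~\ref{free}. As in \cite{Ni}, a
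lower dot denotes the product in $\Mat_n(U)=U\otimes\Mat_n(\bb{C})$, while
juxtaposition of elements of $U$ denotes their product in $U$. The trace
$\Mat_n(U)\to U$ satisfies $\tr(M.N)=\tr(N.M)$ whenever $M$ has entries in
$\bb{C}$. Let $\varphi,\psi:U\to\Mat_n(U)$ be the algebra homomorphisms with
\[\varphi(A)=A\otimes I+1\otimes A,\qquad\psi(A)=A\otimes I-1\otimes A^{T}
\qquad(A\in\ca{A}).\]
They exist because each right-hand side is a sum of two Lie algebra homomorphisms
with commuting images. Define $H=(h_{lk})\in\Mat_n(U)$ by
\[h_{lk}:=\sum_re_{kr}e_{rl}+\delta_{kl}\sum_re_{rr}.\]

\begin{lemma}\label{square}
In $V_Q$ we have $h_{lk}\cdot1=(Z^2)_{lk}$.
\end{lemma}
\begin{proof}
We have $e_{rl}\cdot1=-z_{lr}$, and $\partial_{e_{kr}}Z=-e_{kr}Z$ gives
$\partial_{e_{kr}}z_{lr}=-\delta_{kl}z_{rr}$. So
$e_{kr}e_{rl}\cdot1=z_{lr}z_{rk}+\delta_{kl}z_{rr}$. Add
$\delta_{kl}e_{rr}\cdot1=-\delta_{kl}z_{rr}$ and sum over $r$.
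\end{proof}

\subsection{The main result}
\begin{thm}\label{mainthm}
Under the identification $U\simeq V_Q$, the action of $\g$ on $a\in U$ is
\begin{equation}\label{main}
\begin{pmatrix}A&B\\C&D\end{pmatrix}\cdot a
=Aa-aD'+\tr\big(\psi(a).B'^{\,T}\big)-\tr\big(\varphi(a).H.C'\big),
\end{equation}
where $A$ and $D'$ are regarded as elements of $\ca{A}\subset U$. In particular,
\eqref{main} defines a $\gl_{2n}$-module structure on $U$.
\end{thm}
\begin{proof}
We use induction on the length of a monomial $a$, for all $x\in\g$ at once. In
$V_Q$ we have
\[x\cdot1=-\tr(AZ)+\tr(D'Z)+\tr B'-\tr(Z^2C').\]
Since $A_0\cdot1=-\tr(A_0Z)$ for every $A_0\in\ca{A}$, Lemma~\ref{square} shows
that this equals $\big(A-D'+\tr B'-\tr(H.C')\big)\cdot1$. This is \eqref{main} for
$a=1$.

For $A_0\in\ca{A}$, the module axiom gives
\[x\cdot(A_0a)=A_0(x\cdot a)+[x,A_0]\cdot a,\]
and passing from $x$ to $[x,A_0]$ replaces $(A,B',C',D')$ by
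$([A,A_0],\,-A_0.B',\,C'.A_0,\,0)$. The four terms of \eqref{main} obey the same
recursion:
\begin{align*}
A(A_0a)&=A_0(Aa)+[A,A_0]a,\\
(A_0a)D'&=A_0(aD'),\\
\tr\big(\psi(A_0a).B'^{\,T}\big)
 &=A_0\tr\big(\psi(a).B'^{\,T}\big)+\tr\big(\psi(a).(-A_0.B')^{T}\big),\\
\tr\big(\varphi(A_0a).H.C'\big)
 &=A_0\tr\big(\varphi(a).H.C'\big)+\tr\big(\varphi(a).H.(C'.A_0)\big).
\end{align*}
For the last two lines, expand $\psi(A_0)$ or $\varphi(A_0)$ and move the complex
matrix $A_0^{T}$ or $A_0$ around the trace. So \eqref{main} for $a$ implies
\eqref{main} for $A_0a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm}]
By Propositions~\ref{module}, \ref{free} and~\ref{simple}, $V_Q$ is a simple
$\g$-module whose restriction to $\ca{A}$ is the regular module. The action is
given by Theorem~\ref{mainthm}, and its degrees are those in \eqref{lead}, because
$U_m$ corresponds to $P_m$. In particular $\ca{B}$ preserves the finite
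dimensional spaces $P_m$, so it acts locally finitely.

If $\ca{U}_m(\g)$ denotes the PBW filtration of $\ca{U}(\g)$, then
Proposition~\ref{free} and \eqref{lead} give
\[P_m\subset\ca{U}_m(\g)\cdot1\subset P_{2m}.\]
Since $\dim P_m=\binom{m+n^2}{n^2}$, the Gelfand--Kirillov dimension is $n^2$.

Lastly, for $x=e_{i,n+j}$ we have $\tr(\partial_xZ)=\tr(e_{ij}Q^{T})=q_{ij}$, so
$e_{i,n+j}-q_{ij}$ maps $P_m$ into $P_{m-1}$. Hence $q_{ij}$ is the unique
eigenvalue of $e_{i,n+j}$ on $V_Q$, and the isomorphism class of $V_Q$
determines $Q$.
\end{proof}

\begin{rmk}
The modules $V_Q$ are exactly those of \cite{Ni}. There $\tr(F)=\sum_re_{rr}$, and
$F^2$ is used with the expansion $\tr(e_{kl}.F^2)=\sum_re_{kr}e_{rl}$, see
\cite[\S3.1]{Ni}; the order of the factors matters. In that notation
\[\tr\big(\varphi(a).H.C'\big)
=\tr\big(\varphi(a).F^2.Q^{-T}.C\big)+\tr\big(\varphi(a).Q^{-T}.C\big)\tr(F),\]
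and $B'^{\,T}=Q.B^{T}$, so \eqref{main} is the formula of \cite[\S3.2]{Ni}. For
general $Q$, the term printed there as $-aD$ should be read as $-aD'$, as it is in
\cite[\S3.3]{Ni}.
\end{rmk}

\subsection{The formula on monomials}
We finish with the expanded formula of \cite[\S3.3]{Ni}. Fix
$A_1,\dots,A_m\in\ca{A}$. For $S\subset\{1,\dots,m\}$, let $M_S$ and $N_S$ be the
matrix products of the $A_s$ and of the $-A_s^{T}$ over $s\in S$, and let $a_S$ be
the product in $U$ of the $A_s$ over $s\notin S$. All products are taken in
increasing order of $s$.

\begin{cor}
For $a=A_1\cdots A_m$ we have
\[\begin{pmatrix}A&B\\C&D\end{pmatrix}\cdot a
=Aa-aD'+\sum_{S\subset\{1,\dots,m\}}a_S
\Big(\tr\big(N_S.B'^{\,T}\big)-\tr\big(M_S.H.C'\big)\Big).\]
\end{cor}
\begin{proof}
Multiplying out gives $\psi(a)=\sum_Sa_S\otimes N_S$ and
$\varphi(a)=\sum_Sa_S\otimes M_S$. Substitute these into \eqref{main}.
\end{proof}

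\end{document}
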